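# Parabolic orbits in the nilpotent cone of a θ-representation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let θ be an automorphism of finite order of a complex reductive Lie algebra, and let $P$ be a parabolic subgroup of the fixed point group. We determine when $P$ has finitely many orbits in the nilpotent cone of the θ-representation, solving a problem of Bellamy and Boos. Apart from one sporadic example in $\mathfrak{sl}_8$, the only obstructions are dimension counts in graded subalgebras. Finiteness is also equivalent to the simultaneous triangularizability of almost commuting pairs. In rank at least four, the only non-trivial examples come from the enhanced cyclic nilpotent cone and from cyclic analogues of Kato's exotic nilpotent cone.

## 1 Introduction

Let $\mathfrak g=\bigoplus_{j\in\mathbf Z/m}\mathfrak g_j$ be a complex reductive Lie algebra, graded by an automorphism θ of order $m$. The centre plays no role, so we take $\mathfrak g$ semisimple, with adjoint group $G$, and put $K=(G^\theta)^\circ$. Vinberg [Vi] showed that $K$ has finitely many orbits in the cone $\mathcal N$ of nilpotent elements of $\mathfrak g_1$.

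Sometimes a proper parabolic subgroup $P\subset K$ still has finitely many orbits. For the stabilizer of a line, this gives the enhanced nilpotent cone of Achar–Henderson [AH] and Travkin [Tr], its cyclic version [Jo, BB], and Kato's exotic nilpotent cone [Kt]. The parabolic subgroups of $\mathrm{GL}_n$ with finitely many orbits on nilpotent matrices are determined in [Bo, BB]. Bellamy and Boos [BB, Remark 5.2] ask for the classification of all triples $(G,\theta,P)$ with this property. We call such triples *finite*. This article answers their question for every $G$ and θ.

### 1.1 The classification

Let $\mathbf C^\times$ act on $\mathfrak g_1$ by scaling. A torus $S\subset P\times\mathbf C^\times$ has a centralizer $P^S$ in $P$ and a fixed locus $\mathcal N^S$. These are the parabolic subgroup and the nilpotent cone of another triple, which we call a *subtriple* (see section 2.3). The subtriples and their dimensions can be read off from the weights of $\mathfrak g$.

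There is an outer automorphism of order four of $\mathfrak{sl}_8$ for which $K$ acts on $\mathfrak g_1$ as $\mathrm{SO}_4\times\mathrm{Sp}_4$ on $\mathbf C^4\otimes\mathbf C^4$. A triple with this action is *sporadic* if $P$ is the product of a Borel subgroup of $\mathrm{SO}_4$ with $\mathrm{Sp}_4$.

**Theorem 1.1.** *Let $\mathfrak n$ be the nilradical of $\operatorname{Lie}P$. The following are equivalent.*

1. *$P$ has finitely many orbits in $\mathcal N$.*
2. *No subtriple is sporadic, and every torus $S\subset P\times\mathbf C^\times$ satisfies*
$$\dim\mathcal N^S\le\dim P^S-\dim(S\cap P).\tag{T}$$
3. *Any $x\in\mathfrak g_1$ and $y\in\mathfrak g_{-1}$ with $[x,y]\in\mathfrak n$ generate a solvable Lie algebra.*

The sporadic triple satisfies all the inequalities (T), so it has to be excluded separately; see Example 2.3.

For the cyclic quiver, the criterion takes the following form. Let $E=\bigoplus_{i\in\mathbf Z/\ell}E_i$ and $\mathfrak g_1=\bigoplus_i\operatorname{Hom}(E_i,E_{i+1})$. Let $P\subset\prod_i\mathrm{GL}(E_i)$ have block sizes $a_{i1},a_{i2},\dots$ at the vertex $i$.

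**Theorem 1.2.** *This triple is finite if and only if*
$$Q(\mathbf b):=\tfrac12\sum_i(b_{i+1}-b_i)^2+\min_i b_i-\sum_i\sum_{j<k}b_{ij}b_{ik}\ \ge\ 1$$
*for every non-zero array of integers $0\le b_{ij}\le a_{ij}$, where $b_i=\sum_jb_{ij}$.*

The *rank* of a triple is $r=\dim\mathfrak g_1/\!/K$. In large rank, Theorem 1.1 leaves only two families.

**Corollary 1.3.** *Let $\mathfrak g$ be simple, $r\ge4$ and $P\ne K$. The triple is finite if and only if $P$ is the stabilizer of a line or a hyperplane at one vertex of*

- *a cyclic quiver; or*
- *a symmetric cyclic quiver with two alternating ends (see section 6.1).*

With a single vertex, these are the enhanced and the exotic nilpotent cones.

### 1.2 Almost commuting pairs and earlier work

The necessity of (T) is a standard dimension count. It is of the same kind as the Tits form conditions of Kac [Ka1] and Magyar–Weyman–Zelevinsky [MWZ], and as Duckworth's criterion [Du] for double cosets. The main content of Theorem 1.1 is the converse.

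Condition (3) generalizes the theorem of Laffey [La] and Guralnick [Gu] that two matrices whose commutator has rank one are simultaneously triangularizable. That theorem underlies the work of Gan–Ginzburg [GG] on the almost commuting variety and on $\mathcal D$-modules with nilpotent singular support. Our proof of (3)⇒(1) adapts the isotropy argument of Ginzburg [Gi]. Moment maps are also used to study finiteness of parabolic orbits in [AG]. The inequalities of section 4 follow Crawley-Boevey [CB].

### 1.3 Outline of the article

Section 2 collects background. Section 3 proves that (1) and (3) are equivalent, and section 4 proves Theorem 1.2. Section 5 describes a minimal counterexample to (2)⇒(1). Sections 6 and 7 exclude it in classical and in exceptional type. Corollary 1.3 is proved in section 8.

## 2 Theoretical background

We write
$$F=K/P,\qquad X=F\times\mathfrak g_1,\qquad \widetilde K=K\times\mathbf C^\times,\qquad d=\dim X-\dim K=\dim\mathfrak g_1-\dim P .$$
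The $P$-orbits in $\mathcal N$ correspond to the $K$-orbits in $F\times\mathcal N$. A factor of $K$ is *flagged* if it acts non-trivially on $F$.

### 2.1 θ-representations

We use the following facts from [Vi] and [Ka2, Chapter 8].

**(V1)** Every semisimple element of $\mathfrak g_1$ is conjugate into a fixed Cartan subspace $\mathfrak c$, of dimension $r$. The fibres of $\mathfrak g_1\to\mathfrak g_1/\!/K$ consist of the elements with conjugate semisimple parts. Each has dimension $\dim\mathfrak g_1-r$ and finitely many $K$-orbits.

**(V2)** If φ is Euler's function, then $r\varphi(m)\le\operatorname{rk}\mathfrak g$. If equality holds and $m>1$, the generic stabilizer in $K$ is finite.

**(V3)** For $\mathfrak g$ simple and $r\ge1$, the grading is given by an affine Dynkin diagram with labels $0$ and $1$. The nodes labelled $0$ form the diagram of $K$. The nodes labelled $1$ are the lowest weights of the irreducible summands of $\mathfrak g_1$, and the centre of $\widetilde K$ scales these summands independently.

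By (V1), the case $S=1$ of (T) reads $d\le r$. If the generic stabilizer is finite, then $d=r+\dim F$.

### 2.2 Group actions

For $a$ in the Lie algebra of a group acting on $Y$, we write $Y^a$ for the zero set of its vector field.

**Lemma 2.1.** *Let a reductive group $H$ act on a variety $Y$. Suppose that some stabilizer has positive dimension and contains no non-trivial torus. Then $\dim Y^u\ge\dim\mathfrak h^u$ for some nilpotent $u\neq0$ in $\mathfrak h$.*

*Proof.* Let $O$ be the orbit in question. The pairs $(z,u)$ with $z\in O$ and $0\ne u\in\mathfrak h_z$ form a variety of dimension $\dim H$. Each such $u$ is nilpotent, and there are finitely many nilpotent orbits. Hence $\dim Hu+\dim Y^u\ge\dim H$ for one of them. ∎

The *layers* of a nilpotent endomorphism $u$ of $U$ are the numbers $c_j=\dim(\ker u^j/\ker u^{j-1})$. A semisimple endomorphism $s$ is *adapted* to $u$ if its eigenspaces have dimensions $c_1,c_2,\dots$. Their centralizers then have the same dimension. For a second space $U'$ with a nilpotent endomorphism, and any partial flag variety $\mathrm{Fl}$ of $U$,
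$$\dim\operatorname{Hom}(U,U')^u=\sum_jc_jc_j',\qquad\dim\mathrm{Fl}^u\le\dim\mathrm{Fl}^s.\tag{2.1}$$
The first formula is classical. For the second, present the $u$-stable flags with given Jordan types as chains of injective $u$-linear maps, modulo automorphisms. By the first formula, this set has the dimension of a product of flag varieties of the layers, and that product is a component of $\mathrm{Fl}^s$.

### 2.3 Subtriples

Let $S\subset P\times\mathbf C^\times$ be a torus. If $S\subset P$, let $\mathfrak l$ be the θ-stable Levi subalgebra $\mathfrak g^S$. Otherwise let
$$\mathfrak l=\bigoplus_{j\in\mathbf Z}\mathfrak l_j,\qquad\mathfrak l_j=\{z\in\mathfrak g_j\mid gz=t^{-j}z\text{ for all }(g,t)\in S\}.$$
This is a $\mathbf Z$-graded reductive subalgebra. We regard its grading as a cyclic grading of large order, which has rank zero.

The *subtriple* defined by $S$ consists of $[\mathfrak l,\mathfrak l]$, its grading and the image of $P^S$. Its nilpotent cone is $\mathcal N^S$. If $S\subset P$, we call it a *Levi subtriple*. We allow $P$ to be replaced by a conjugate, which amounts to choosing a component of $F^S$. Condition (2) of Theorem 1.1 passes to subtriples, by taking products of commuting tori.

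**Lemma 2.2.** *Subtriples of a finite triple are finite, and a finite triple satisfies (T).*

*Proof.* This is Richardson's tangent space argument. For $x\in\mathcal N^S$, the variety $(Px)^S$ is smooth, with tangent space $(\mathfrak px)^S=\mathfrak p^Sx$ at $x$. So it is a finite union of $P^S$-orbits. The inequality follows because $S\cap P$ acts trivially on $\mathcal N^S$. ∎

**Example 2.3.** In the sporadic triple, view $x\in\mathfrak g_1$ as a map from the orthogonal space to the symplectic space. Its kernel $L$ and the pulled-back form $z\in\mathfrak{so}_4$ are $\mathrm{Sp}_4$-invariant, and $x$ is nilpotent if and only if $z$ is.

A regular nilpotent $z$ has a two-dimensional kernel, and every line $L\subset\ker z$ occurs. These pairs $(z,L)$ form a variety of dimension $5$, whereas a Borel subgroup of $\mathrm{SO}_4$ has dimension $4$. So the triple is not finite.

Yet $\dim\mathcal N=14=\dim P$. The flagged factors of the proper subtriples give the following actions, and all of them satisfy (T):

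- $\mathrm{SO}_4\times H$ on $\mathbf C^4\otimes\mathbf C^j$, with $j\le2$ and $H=\mathrm{GL}_j$ or $\mathrm{Sp}_j$;
- a cyclic quiver with one line, and the linear quiver of dimension $(1,2,1)$ with one line;
- $\mathrm{Sp}_4\times\mathrm{GL}_2$ on $\mathbf C^4\otimes\mathbf C^2$, and $\mathrm{Sp}_2\times\mathrm{GL}_2\times\mathrm{GL}_1$ on $(\mathbf C^2\otimes\mathbf C^2)\oplus\mathbf C^2$, with $\mathrm{GL}_2$ flagged;
- subtriples of these.

Lemma 2.2 and Example 2.3 prove (1)⇒(2).

## 3 Almost commuting pairs

For $p\in F$, let $\mathfrak n_p$ be the nilradical of its stabilizer in $\mathfrak k$. The zero fibre of the moment map on $T^*X$ is
$$\Lambda=\{(p,x,y)\in F\times\mathfrak g_1\times\mathfrak g_{-1}\mid[x,y]\in\mathfrak n_p\}.$$
It is the union of the conormal bundles of the $K$-orbits. Hence a closed $K$-stable subset of $X$ has finitely many orbits if and only if the part of Λ above it has dimension at most $\dim X$. We call $(x,y)$ *solvable* if it generates a solvable Lie algebra. This is a closed condition.

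**Proposition 3.1.** *Condition (3) implies (1).*

*Proof.* Let $(p,x,y)\in\Lambda$ with $x$ nilpotent. The algebra generated by $x$ and $y$ is solvable and θ-stable. By Lie's theorem its nilpotent elements form an ideal $\mathfrak u$, which contains $x$ and $[x,y]$.

The canonical parabolic subalgebra attached to $\mathfrak u$ by Borel–Tits [BT] contains the normalizer of $\mathfrak u$, and its nilradical contains $\mathfrak u$. It is θ-stable, so it is defined by a cocharacter λ of $K$. Up to $K$-conjugacy, finitely many λ suffice.

The λ-weights of $x$ and $[x,y]$ are positive, and those of $y$ are non-negative. Let $P_\lambda\subset K$ be the parabolic subgroup of λ. Then $(p,x,y)$ is conormal to $P_\lambda p\times\mathfrak g_1(\lambda>0)$. Since $P_\lambda$ has finitely many orbits in $F$, the part of Λ above $F\times\mathcal N$ is covered by finitely many sets $K\cdot Z$, with $Z\subset\Lambda$ isotropic.

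Tangent vectors to $K$-orbits are symplectically orthogonal to the kernel of the differential of the moment map. So each $K\cdot Z$ is isotropic, and has dimension at most $\dim X$. ∎

A pair $(x,y)\in\mathfrak g_1\times\mathfrak g_{-1}$ is *stable* if its $K$-orbit is closed and its stabilizer is finite. It is *bad* if it is stable, is not solvable, and $[x,y]\in\mathfrak n$.

**Lemma 3.2.**

(a) *If (3) fails, then some Levi subtriple has a bad pair.*

(b) *If a triple has a bad pair, then $d\ge1$, and there is a bad pair whose commutator lies in the dense $P$-orbit of $\mathfrak n$.*

*Proof.* (a) Let $(p,x,y)\in\Lambda$ with $(x,y)$ neither solvable nor stable. By the Hilbert–Mumford criterion, it has a limit $(p_0,x_0,y_0)\in\Lambda$ under a non-trivial cocharacter λ. The algebra generated by $x_0,y_0$ is the quotient of that generated by $x,y$ by a nilpotent ideal, so it is not solvable. Project to the derived algebra of $\mathfrak g^\lambda$ and use induction.

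(b) The commutator map is a submersion at pairs with finite stabilizer. The stable non-solvable pairs form an open set, so their commutators do too. This gives the second claim. It also shows that Λ has dimension $2\dim X-\dim K$ at a bad pair. A non-zero closed orbit is not a cone, so scaling the pair gives a subset of dimension $\dim K+1$ through that point. Thus $2d\ge1$. ∎

**Proposition 3.3.** *Condition (1) implies (3).*

*Proof.* By Lemmas 2.2 and 3.2, it suffices to show that a finite triple has no bad pair.

Scaling $x$ contracts Λ into the zero fibre of $\Lambda\to\mathfrak g_1/\!/K$. By semicontinuity, all fibres have dimension at most $\dim X$. If bad pairs exist, they give an open subset of Λ of dimension $\dim X+d$, whose image has dimension at least $d$.

For $s\in\mathfrak c$, let $\mathfrak z(s)$ be the centre of $\mathfrak g^s$. There are finitely many such centres, and $s\in\mathfrak z(s)_1$. Hence there is $(p,x,y)\in\Lambda$, with $(x,y)$ stable and non-solvable, such that $\mathfrak z=\mathfrak z(x_s)$ satisfies $\dim\mathfrak z_{-1}=\dim\mathfrak z_1\ge d$.

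Let $H$ be the connected stabilizer of $(p,x)$. It acts trivially on $\mathfrak z$. The conormal space $R=\{y'\mid[x,y']\in\mathfrak n_p\}$ has dimension $d+\dim H$, and
$$R=\mathfrak z_{-1}\oplus R',\qquad R'=R\cap\mathfrak z^\perp .$$
Write $y=z+y'$ accordingly. The stabilizer of $y'$ in $H$ is finite and $\dim R'\le\dim H$, so $Hy'$ is dense in $R'$. The closed orbit of $(x,y)$ therefore contains the commuting pair $(x,z)$, a contradiction. ∎

**Corollary 3.4.** *A triple of rank zero which satisfies (T) is finite.*

*Proof.* All its Levi subtriples have $d\le0$. Apply Lemma 3.2 and Proposition 3.1. ∎

## 4 The cyclic quiver

*Proof of Theorem 1.2.* The number $Q(\mathbf b)$ is $\dim P-\dim\mathcal N$ for the cyclic quiver with block sizes $\mathbf b$. Let $S$ act by scalars on a coordinate subspace of type $\mathbf b$, and as the full diagonal torus on its complement. Then (T) reads $Q(\mathbf b)\ge1$.

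Conversely, suppose that (3) fails for $(x,y)$. Some graded simple subquotient of $E$ carries a non-solvable pair. Replace $E$ by it. The induced flags have a type $\mathbf b\le\mathbf a$, and $\xi=[x,y]$ still lies in $\mathfrak n$.

Let $k_i$ be the rank of $\xi_i=\xi|_{E_i}$. By the Laffey–Guralnick theorem, $\sum k_i\ge2$. Consider the complex
$$E_i\to E_{i+1}\oplus E_{i-1}\oplus\xi E_i\to E_i,\qquad v\mapsto(xv,yv,\xi v),\quad(v_1,v_2,v_3)\mapsto yv_1-xv_2+v_3.\tag{4.1}$$
By simplicity, the first map is injective and the second is surjective. So $2b_i\le b_{i-1}+b_{i+1}+k_i$.

If $\xi_i$ has layers $c_j$, its conjugacy class has dimension $b_i^2-\sum c_j^2\ge b_i(b_i-c_1)=b_ik_i$. Since $\xi\in\mathfrak n$, this gives $\sum b_ik_i\le2\dim F$. With $\rho=\min b_i$, we obtain
$$\sum_i(b_{i+1}-b_i)^2=\sum_i(b_i-\rho)(2b_i-b_{i-1}-b_{i+1})\le\sum_i(b_i-\rho)k_i\le2\dim F-2\rho .$$
This says that $Q(\mathbf b)\le0$. ∎

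## 5 Critical triples

A triple is *critical* if it satisfies (2), is not finite, and has $\dim\mathfrak g$ minimal with these properties. We must show that there are none.

In a critical triple $\mathfrak g$ is simple. Indeed, θ-stable ideals give subtriples. If θ permutes $k$ simple ideals cyclically, then $\theta^k$ on one of them gives the same action. Also $P\ne K$ by (V1), and $r\ge1$ by Corollary 3.4.

Call a point of $X$ *indecomposable* if its stabilizer in $\widetilde K$ contains no non-trivial torus.

**Lemma 5.1.** *A critical triple has the following properties.*

(a) *It has a bad pair, and $1\le d\le r$.*

(b) *$F\times\mathcal N$ contains an indecomposable point.*

(c) *Let $S\subset\widetilde K$ be a torus. If $r=1$, or if $\widetilde K^S$ has a dense orbit in $\mathfrak g_1^S$, then $\dim X^S\le\dim\widetilde K^S/S$.*

*Proof.* Proper Levi subtriples are finite by minimality. So (a) follows from Lemma 3.2 and Propositions 3.1 and 3.3.

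The subtriples with $S\not\subset K$ are finite by Corollary 3.4. Up to conjugacy there are finitely many fixed loci of tori. The decomposable points of $F\times\mathcal N$ therefore form finitely many orbits, which proves (b).

In (c), the subtriples defined by $S$ have rank at most one, and the inequality follows from (T) and (V1). ∎

By (a), the generic stabilizer of $\mathfrak g_1$ is infinite. By Theorem 1.2, θ is not an inner automorphism of $\mathfrak{sl}_n$. Hence $m>1$, since outside type A every non-trivial flag variety has dimension greater than the rank.

**Lemma 5.2.** *A triple with $r=1$ is not critical in any of the following cases.*

(a) *All simple factors of $K$ have type $A_1$.*

(b) *$\mathfrak g_1$ is the representation space of a quiver whose graph is a forest.*

(c) *$\mathfrak g_1$ is the sum of $A\otimes B\otimes\mathbf C^2$ and of disjoint chains of linear maps attached to the three factors.*

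(d) *$\mathfrak g_1$ is obtained in the same way from $A\otimes S^2B$, where $(\dim A,\dim B)$ is $(1,3)$, $(1,4)$, $(2,3)$, or $(a,2)$ with $a\le3$.*

*In (b)–(d), the derived group of $K$ is the product of the special linear groups of the spaces involved.*

*Proof.* Here $\dim X=\dim\widetilde K$. The point of Lemma 5.1(b) is not in an open orbit, so Lemma 2.1 gives a nilpotent $u\neq0$ with $\dim X^u\ge\dim\widetilde{\mathfrak k}^u$. We shall find a semisimple $s$, adapted to $u$ on each space, with $\dim\mathfrak g_1^s\ge\dim\mathfrak g_1^u$. By (2.1), the torus generated by $s$ then contradicts Lemma 5.1(c).

By (V3), it is enough that $s$ has an eigenspace of dimension at least $\dim V^u$ in each irreducible summand $V$. Along a tree of linear maps, give all the $j$-th layers the same eigenvalue and use (2.1). This proves (b), and deals with the chains in (c) and (d).

Suppose that on each space the Jordan block sizes of $u$ have constant parity. Then the semisimple element of an $\mathfrak{sl}_2$-triple through $u$ works. This proves (a).

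In (c), let $a_j,b_j$ be the layers on $A,B$. If $u$ vanishes on $\mathbf C^2$, use (2.1). Otherwise each Jordan block of $A\otimes B$ contributes two blocks to $V$, except those of size one. So
$$\dim V^u=2\sum a_jb_j-\sum(a_j-a_{j+1})(b_j-b_{j+1})=a_1b_1+\sum(a_jb_{j+1}+a_{j+1}b_j).$$
Give the layers of $A$ the eigenvalues $0,2,-2,4,-4,\dots$, those of $B$ the eigenvalues $-1,1,-3,3,\dots$, and those of $\mathbf C^2$ the eigenvalues $\pm1$. The kernel of $s$ then has exactly this dimension.

In (d), two cases of mixed parity remain.

- If $u|_A$ has type $(2,1)$, then $\dim V^u$ is $6$ or $3$, according to whether $u|_B$ vanishes. Consecutive integer eigenvalues on the layers give an eigenspace of that dimension.
- If $u|_B$ has type $(2,1^k)$ with $k=1,2$, then $s$ has eigenspaces of dimensions $\binom{k+2}2,k+1,1$ on $S^2B$, and $\dim(S^2B)^u=\binom{k+2}2$. This suffices if $u|_A=0$. Otherwise $k=1$ and $\dim V^u=5=3+2$, which consecutive eigenvalues again achieve. ∎

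## 6 Classical types

### 6.1 Symmetric cyclic quivers

Let $\mathfrak g$ be $\mathfrak{so}(E)$ or $\mathfrak{sp}(E)$, with θ not of triality type, or $\mathfrak{sl}(E)$ with θ outer. These gradings have the following description [Vi, §7].

There is a grading $E=\bigoplus_{i\in\mathbf Z/\ell}E_i$, a reflection $i\mapsto i^*$ of the cycle, and a bilinear form pairing $E_i$ with $E_{i^*}$. Up to isogeny, $K$ is the connected group of graded isometries. The space $\mathfrak g_{\pm1}$ consists of the maps of degree $\pm1$ which equal a prescribed multiple of their adjoint. (For $\mathfrak{sl}(E)$ and $\ell=1$ this adds the scalars, which raises both $d$ and $r$ by one.)

The axis of the reflection meets the cycle at two *ends*, each a vertex or an arrow. At a fixed vertex, $K$ has a factor $\mathrm{SO}$ or $\mathrm{Sp}$. At a fixed arrow, $x$ is a symmetric or an alternating form. We give an end the sign $+$ in the symmetric cases and $-$ in the alternating cases.

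Number the vertices of one half of the cycle $0,\dots,t$, and let $\epsilon,\epsilon'$ be the signs at $0$ and $t$. Put $n_i=\dim E_i$ and $\rho=\min n_i$. The rank is ρ for signs $(+,+)$, and $\lfloor\rho/2\rfloor$ otherwise. Counting dimensions,
$$d=\dim F-\tfrac12\sum_{i=0}^{t-1}(n_{i+1}-n_i)^2+\tfrac12(\epsilon n_0+\epsilon'n_t).\tag{6.1}$$

We use two kinds of subtriples. In both, $S$ contains a maximal torus of the isometry group of the orthogonal complement of the chosen subspace.

**(H)** If $b_i+b_{i^*}\le n_i$ for all $i$, an isotropic subspace of dimension vector $(b_i)$ and its dual give a cyclic quiver subtriple. At a flagged vertex, a plane can be chosen so that it inherits a line from the flag. Condition (T) requires $Q(\mathbf b)\ge1$. This forbids the following, each of which has $Q=0$.

- (H1) Dimension $2$ along an arc and $1$ at the vertices adjacent to it, with lines at the two endpoints of the arc.
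- (H2) Dimension $3-j$ at distance $j\le3$ from a vertex, with a complete flag there.
- (H3) Dimension $4-j$ at distance $j\le4$ from a vertex, with a plane there.

**(L)** Let $\epsilon=+$. Extend a sequence $(b_0,b_1,\dots)$ symmetrically across the end at $0$, and wind it around the cycle. It *fits* if the resulting dimensions are at most the $n_i$, with even difference at $0$ if $0=0^*$. It then defines a $\mathbf Z$-graded subtriple. A dot marks each factor $\mathbf P^1$ of the flag variety. The following violate (T), each by one dimension.

- (L1) $(b_0,2,\dots,2,\dot2,1)$ with $b_0\in\{2,3\}$ if $0=0^*$, and $(2,\dots,2,\dot2,1)$ otherwise.
- (L2) $(\dot4,3,2,1)$, with $0=0^*$.
- (L3) $(\ddot4,2,1)$, with $0=0^*$.

### 6.2 Inequalities from a bad pair

Suppose the triple is critical. Take a bad pair with $\xi=[x,y]$ in the dense orbit of $\mathfrak n$, so that $\dim K\xi=2\dim F$. Put $k_i=\operatorname{rk}\xi_i$, which is positive exactly at the flagged vertices. As before, $k=\sum k_i\ge2$. Set
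$$\partial_i=n_{i-1}+n_{i+1}+k_i-2n_i .$$

By stability, no non-zero isotropic graded subspace is preserved by $x$ and $y$. So $Z=\ker x\cap\ker y$ is supported at the orthogonal vertices, with dimension at most one at each, and $Z^\perp=xE+yE$. The complex (4.1) gives $\partial_i\ge0$ at all other vertices. In particular, since $k_i<n_i$,
$$n_{i\pm1}>n_i/2\quad\text{at a symplectic vertex }i.\tag{6.2}$$

Put $E'=Z^\perp$, and use primes for the numbers attached to it. Here $d'$ is defined by (6.1), with half the dimension of the orbit of ξ in place of $\dim F$. Then $\partial'_i\ge0$ for every $i$. Restoring a line of $Z$ at the vertex $0$ raises $d'$ by $\partial'_0/2$.

Let $c_{ij}$ be the layers of ξ on $E'_i$, and put $e_i=\sum_jc_{ij}(c_{i1}-c_{ij})\ge0$. At a fixed vertex, let $o_i$ be the number of Jordan blocks of odd size on $E_i'$. At an end which is an arrow, put $o_i=n'_i$. The dimension formulas for classical nilpotent orbits and the summation by parts of section 4 turn (6.1) into
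$$4d'=k\rho'+\sum_{i\in\mathbf Z/\ell}\big((n'_i-\rho')\partial'_i+e_i\big)+\epsilon(n'_0+o_0)+\epsilon'(n'_t+o_t).\tag{6.3}$$

### 6.3 Signs $(+,+)$

If $\ell=1$, the generic stabilizer is finite. Let $\ell\ge2$. We claim that $d'>\rho'$.

If $\rho'\ge1$, this follows from (6.3), because $k\ge2$, and $o_0=o_t=0$ forces $k\ge4$. If $\rho'=0$, it follows unless $n'_0=n'_t=0$. But then $E'_1\oplus\dots\oplus E'_{t-1}$ would be a non-zero isotropic submodule.

Restoring a line of $Z$ at an end raises the minimum only if the neighbouring dimension is larger, and in that case it also raises $d'$. So $d>r$, contradicting Lemma 5.1(a).

### 6.4 Signs $(-,-)$

Here $Z=0$ and $\rho\ge2$. Call the vertex $0$ or $t$ *small* if its end has sign $-$ and its dimension is $2$. Since $a^2\ge a$ for integers $a$, formula (6.1) gives
$$d\le\dim F-n_i\quad\text{for every }i.\tag{6.4}$$
If $n_0,n_t\le3$, then Lemma 5.2(b) applies. So assume $n_0\ge4$.

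Suppose two flagged vertices $i<j$ in $[0,t]$ are not small. Then (H1) occurs on the arc $[i,j]$. The required dimensions are available by (6.2), and because $i$ and $j$ are not small. Suppose instead that only small vertices are flagged. Then $\partial\ge0$ makes $n_0,\dots,n_t$ non-decreasing, with $n_t=2$, which is absurd.

So exactly one flagged vertex $i\in[0,t]$ is not small. Let $F_i$ be its flag variety and $M=n_i$. Then $F$ is $F_i$ or $F_i\times\mathbf P^1$, and (6.4) gives $\dim F_i\ge M$. In particular $F_i\ne\mathbf P^{M-1}$.

If $i\ne i^*$, then $4\le n_0\le\dots\le n_i$, and $E_i$ contains two independent planes which each inherit a line. So (H1) occurs on the arc from $i^*$ to $i$ through $0$.

Thus $i$ is a symplectic vertex. If $M\ge6$ and $F_i$ is not the Lagrangian Grassmannian, some isotropic three-dimensional subspace inherits a complete flag. Then (H2) occurs, by (6.2). If $F_i$ is the Lagrangian Grassmannian and $M\ge8$, then $k_i=M/2$. Hence $n_{i\pm1}\ge3M/4$ and $n_{i\pm2}\ge M/2$, and (H3) occurs.

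There remain the full flag variety of $\mathrm{Sp}_4$ and the Lagrangian Grassmannian of $\mathrm{Sp}_6$. In both cases $\dim F_i=M$. So $i=0$, the vertex $t$ is small and flagged, and $d=r=1$.

Consider the point of Lemma 5.1(b). The maps leading from the small end to $E_0$ are injective, since otherwise a summand splits off. They define a flag in $E_0$. Lemma 2.1 gives a nilpotent $u\neq0$ in $\mathfrak{sp}_M$ with
$$\dim F_0^u+\dim\mathrm{Fl}^u\ge\dim\mathfrak{sp}_M^u,$$
where we may take $\mathrm{Fl}$ to be the variety of complete flags in $E_0$. Let $u$ have layers $c_j$ and $o$ odd blocks. The last two terms are $\frac12(\sum c_j^2-M)$ and $\frac12(\sum c_j^2+o)$. Hence $\dim F_0^u\ge(M+o)/2$.

For $M=4$, we have $\dim F_0^u\le2$, and $\dim F_0^u\le1$ if $o=0$. For $M=6$, the bounds are $3$ and $2$. (By semicontinuity it suffices to check the types $(2,1^{M-2})$ and $(2^{M/2})$.) This is a contradiction.

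### 6.5 Signs $(+,-)$

Here $\rho\ge2$, and $\ell\ge2$ because $m>1$.

Suppose that a flagged vertex is neither small nor the orthogonal vertex. Then (L1) fits, with its dot at that vertex; for a symplectic vertex use (6.2). The only exception is $\ell=2$ and $(n_0,n_1)=(3,4)$, where $d\ge2>r$.

So only an orthogonal vertex $0$ and a small vertex $t$ can be flagged. If only $t$ is flagged, then $n'_0\le\dots\le n'_t=2$, and Lemma 5.2(a) applies. If both are flagged, then (6.3) gives $4d\ge7$, whereas $r=1$.

Thus only the orthogonal vertex is flagged. Put $M=n'_0$ and $z=\dim Z$. The sequence $n'_0,\dots,n'_t$ is convex and non-increasing, and ends at ρ. By (6.3),
$$2M\ge2\rho\ge4d\ge(k-2)\rho+e_0+M+o_0+2z\partial'_0 .$$
Since $k$ is even, $k=2$. There are two possible Jordan types on $E'_0$:

- type $(3,1^{M-3})$, which gives $d\ge M-2+z\partial'_0/2$;
- type $(2,2,1^{M-4})$, which gives $d\ge M-3+z\partial'_0/2$.

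Now use $d\le\lfloor\rho/2\rfloor$, and the fact that $(2,2,1)$ is not a Richardson class of $\mathfrak{so}_5$. Five cases remain.

**Case 1: $n_0=4$ and $n_i=2$ for $i\ne0$.** Lemma 5.2(a) applies.

**Case 2: all $n_i=4$ and $F=\mathbf P^1\times\mathbf P^1$.** For $\ell\ge3$, (L3) fits. For $\ell=2$, the triple is sporadic.

**Case 3: all $n_i=6$.** (L1) fits, with its dot at position ℓ.

**Case 4: $n_0\in\{3,4\}$ and $F=\mathbf P^1$.** Let $(p,x)\in F\times\mathcal N$ be indecomposable. An $\mathfrak{sl}_2$-triple through $x$ gives a one-dimensional torus $T_x\subset\widetilde K^x$. A two-dimensional torus would have a subtorus acting trivially on $\mathbf P^1$. So $K^x$ contains no non-trivial torus.

Hence $E$ is an orthogonal sum of non-degenerate Jordan strings. Each is centred at the vertex $0$, and so meets $E_0$ in odd dimension. If these dimensions are all $1$, then $T_x$ acts trivially on $E_0$ and fixes $p$. Otherwise $x^\ell\in\mathfrak k^x$ is regular nilpotent on $E_0$. Together with $T_x$, it generates a group acting on $\mathbf P^1$ as a Borel subgroup. Again a torus fixes $p$, a contradiction.

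**Case 5: $n_0=6$, $n_i=4$ for $i\neq0$, and $F=\mathbf P^3$.** For $\ell\ge4$, (L2) fits. Let $\ell\le3$.

Let $Y$ be any variety of two-step flags in $E_0$. For the four non-zero nilpotent classes of $\mathfrak{so}_6=\mathfrak{sl}_4$, (2.1) bounds $\dim(Y\times\mathbf P^3)^u$ by $8,6,4,1$. The centralizers have dimensions $9,7,5,3$. By Lemma 2.1, every point of $Y\times\mathbf P^3$ outside an open $\mathrm{SO}_6$-orbit is fixed by a non-trivial torus.

Let $(p,x)\in F\times\mathcal N$ be indecomposable. It gives a map $f:E_{-1}\to E_0$ and a bivector $\omega\in\Lambda^2E_{-1}$, which is the fixed symplectic structure if $\ell=2$. The element $f(\omega)\in\mathfrak{so}_6$ is nilpotent.

- Suppose ω is degenerate. Indecomposability forces ω to have rank two and $f$ to be injective. We get a flag of dimensions $(2,4)$ whose plane is degenerate. So a torus fixes the point.
- Suppose ω is non-degenerate and $f$ is injective. The $\mathrm{Sp}_4$-orbit of $f$ is determined by $f(\omega)$. The enhanced nilpotent cone of $\mathfrak{sl}_4$ has finitely many orbits, so each is preserved by scaling. So a torus fixes the point.
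- Suppose ω is non-degenerate and $f$ has rank three. Up to $\mathrm{Sp}_4\times\mathbf C^\times$, the map $f$ is a flag of dimensions $(2,3)$. Here $\dim(Y\times\mathbf P^3)=14<15$, so the stabilizer has positive dimension and contains a torus.
- Suppose ω is non-degenerate and $f$ has rank at most two. Then $f$ is fixed by a torus of $\mathrm{Sp}_4\times\mathbf C^\times$.

Each possibility contradicts indecomposability. So there is no critical triple of classical type.

## 7 Exceptional types

Suppose that the triple is critical, with exceptional affine diagram. We often denote a module by its dimension.

### 7.1 Forbidden patterns

The table lists configurations of a tensor and some subspaces. The last column compares the dimension of the projectivized configuration space with that of the product of special linear groups acting on it.

| | Tensor | Subspaces | Dimensions |
|---|---|---|---|
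| (P0) | none | four lines in $\mathbf C^2$ | $4>3$ |
| (P1) | $2\otimes2\otimes2$ | a line in each factor | $10>9$ |
| (P2) | $2\otimes2\otimes3$ | a complete flag in $\mathbf C^3$ and a line in one $\mathbf C^2$ | $15>14$ |
| (P3) | $2\otimes3\otimes3$ | a complete flag in one $\mathbf C^3$, or a line or plane in each | $20,21>19$ |
| (P4) | $S^2\mathbf C^2$ | two lines | $4>3$ |
| (P5) | $S^2\mathbf C^2\otimes\mathbf C^2$ | a line in each $\mathbf C^2$ | $7>6$ |

A pattern *occurs* if it describes a component of $X^S$ for some torus $S\subset\widetilde K$. Each subspace may come from $F^S$, or be the image or kernel of a generic linear map in $\mathfrak g_1^S$. It may be transported along further generic maps. We require that at least one subspace comes from $F^S$.

Without any one of its subspaces, each configuration has a dense orbit. Indeed, the connected generic stabilizers of the five projectivized tensors are a two-dimensional torus, $\mathrm{SL}_2$, a two-dimensional torus, and twice a one-dimensional torus. So Lemma 5.1(c) shows that **no pattern occurs**.

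To exhibit a pattern, we decompose the spaces under a Levi subgroup of $K$ and name the summands to be kept. The torus $S$ is the largest central torus of that Levi subgroup of $\widetilde K$ which fixes them. A *doublet* is a two-dimensional summand for a root subgroup $\mathrm{SL}_2$. Each doublet which is kept contributes a line.

### 7.2 Types $E_6,E_7,E_8$: branch node labelled 1

Here $\mathfrak g_1$ is a triple tensor product with three chains attached. One factor has dimension at most two, except for $3\otimes3\otimes3$, whose generic stabilizer is finite. So Lemma 5.2 excludes $r=1$.

If $r\ge2$, then $m\in\{2,3,4,6\}$ by (V2). We run through these labellings.

- $E_8$: only $2\otimes3\otimes6$, which has a dense $\widetilde K$-orbit and so has $r\le1$.
- $E_7$ with $m=6$: two labellings have a dense $\widetilde K$-orbit. The third, $(2\otimes3\otimes3)\oplus3\oplus3$, has finite generic stabilizer.
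- $E_6$ with $m=6$: linear quivers, and $(2\otimes2\otimes2)\oplus2\oplus2\oplus2$, which has finite generic stabilizer.
- $m=4$: the modules $2\otimes4\otimes4$ in $E_7$ and $(2\otimes3\otimes3)\oplus2$ in $E_6$, both of rank two.

In the last two cases, $1\le d\le2$ and (P0) force $F=\mathbf P^3$ and $F=\mathbf P^2$ respectively. After transposing if necessary, a point of $X$ is a pencil of square matrices with a line in its source or target. For $E_6$ there is also a linear form on the pencil. Nilpotence implies that the determinant, multiplied by that linear form for $E_6$, is an unstable binary quartic. We show that such a point is decomposable. This is clear if the linear form is zero.

Suppose the determinant is non-zero. The quartic has at most two distinct roots, so a torus of $\mathrm{SL}_2$ fixes its factors up to scalars. Pencils with a given non-zero determinant, together with a line, form finitely many orbits under base change. This follows from Theorem 1.2 for $\ell=1$ and the semicontinuity argument in Proposition 3.3. The torus, corrected by scalars, preserves each of these orbits. So the point is decomposable.

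Suppose the determinant is zero. The Kronecker module then has non-zero preprojective and preinjective parts. Represent the line by a map from an indecomposable projective Π. If its preprojective component vanishes, the preprojective part splits off. Otherwise Π embeds in an indecomposable preprojective summand, with regular cokernel. Since $\operatorname{Ext}^1(\text{regular},\text{preinjective})=0$, an automorphism removes the preinjective component of the line. So the preinjective part splits off. This contradicts Lemma 5.1(b).

### 7.3 Types $E_6,E_7,E_8$: branch node labelled 0

Let $C$ be the simple factor of $K$ containing the branch node. The other nodes form at most three *legs*. A leg with $N$ nodes contributes to $\mathfrak g_1$ a chain
$$U_1\to\dots\to U_j\to V,\qquad\sum\dim U_i=N,$$
where $V$ is a minuscule $C$-module. We denote the leg by $V^{(N)}$, omitting $N$ if $N=1$. Its *shape* is $(\dim U_1,\dots,\dim U_j)$, and its *width* is $\dim U_j$.

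The shape is non-decreasing. Otherwise every $x\in\mathfrak g_1$ has a direct summand supported on the $U_i$. The coefficients of the null root grow linearly along the leg, so the torus scaling that summand is not contained in $K$. Then every $x$ is nilpotent, contrary to $r\ge1$.

Each shape defines a partial flag variety of $V$, and $d\ge1$ becomes
$$\dim F+\sum_{\text{legs}}\dim\mathrm{Fl}_{\text{shape}}(V)\ \ge\ \dim C.\tag{7.1}$$

If two neighbours of the branch node are labelled $1$, then $\mathfrak g_1$ is a quiver on a tree. Lemma 5.2(b) excludes $r=1$. For $m\le6$ the tree has at most four edges and valency at most three, so it is Dynkin and $r\le1$.

The other possibilities are read off from the three affine diagrams. A leg with $N=0$ is absent.

| $\mathfrak g$ | $C$ and its legs |
|---|---|
| $E_6$ | $\mathrm{SL}_4$: $6^{(2)},4,4$. $\mathrm{SL}_5$: $10^{(2)},5$. $\mathrm{SL}_6$: $20^{(2)}$. $\mathrm{Spin}_8$: $8,8,8$. $\mathrm{Spin}_{10}$: $16,16$. |
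| $E_7$ | $\mathrm{SL}_n$: $\Lambda^2,n^{(2)},n^{(6-n)}$, or $(\Lambda^2)^{(3)},n^{(6-n)}$ $(4\le n\le6)$. $\mathrm{SL}_6$: $20,6,6$. $\mathrm{SL}_7$: $35,7$. $\mathrm{SL}_8$: $70$. $\mathrm{Spin}_8$: $8^{(2)},8^{(2)}$. $\mathrm{Spin}_{10}$: $16^{(2)},10$. $\mathrm{Spin}_{12}$: $32^{(2)}$. $E_6$: $27,27$. |
| $E_8$ | $\mathrm{SL}_n$: $\Lambda^2,n,n^{(8-n)}$, or $(\Lambda^2)^{(2)},n^{(8-n)}$ $(4\le n\le8)$. $\mathrm{SL}_n$: $\Lambda^3,n^{(9-n)}$ $(5\le n\le9)$. $\mathrm{Spin}_{2n}$: $(2n)^{(8-n)},2^{n-1}$ $(3\le n\le8)$. $\mathrm{SL}_5$: $10^{(5)}$. $\mathrm{Spin}_{10}$: $16^{(4)}$. $E_6$: $27^{(3)}$. $E_7$: $56^{(2)}$. |

The modules $70$, $84$, $128$, $10\otimes5$ and $16\otimes4$ have finite generic stabilizer, so we discard them. Let $F_C$ be the factor of $F$ belonging to $C$.

**Step 1: $C=\mathrm{SL}_n$, with a leg $\Lambda^2$ of width one and at most one other leg, which is standard.** This includes $\Lambda^3\mathbf C^5$. Let $Y$ be the flag variety of the standard leg, which has at most four nodes. Then (7.1) reads $\dim F+\dim Y\ge\binom{n+1}2$. This fails if that leg is absent or has width one.

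Suppose its width is at least two. If $F_C$ is neither a point nor a projective space, take independent planes $W,W'\subset\mathbf C^n$ which each inherit a line. The leg gives a second line in each, and $W\otimes W'\subset\Lambda^2$ identifies $\mathbf P(W)$ with $\mathbf P(W')$. This is (P0). So $\dim F_C\le n-1$.

The inequality now forces some $U_i$ with $i>1$ to be flagged. Then $F_C$ is a point. Otherwise $U_{i-1}$, the two flags and a doublet in $\Lambda^2$ give (P0). The possible shapes are $(1,2)$, $(1,1,2)$, $(2,2)$ and $(1,3)$. They give $\dim F+\dim Y\le3n-4<\binom{n+1}2$.

From now on we exclude the situation of Step 1.

**Step 2: on a leg, only $U_1$ can be flagged.** A flagged $U_i$ with $i>1$ contains a plane with two lines, one from $F$ and one from $U_{i-1}$. Transport it to $U_j$.

If $V$ is not a standard module, it has two weights whose difference is not a root. The maps to these two weight spaces give two more lines. If $V$ is standard, transport the plane to $V$. Two more doublets then come from two other legs, or from $\Lambda^3$, or from a leg $\Lambda^2$ of width at least two. In each case (P0) occurs.

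**Step 3: $C$ is not flagged.** Suppose it is. By (P0), the legs supply at most two doublets for a root of $C$. Each leg supplies one, and the following supply more.

- At least two: a non-standard leg of width at least two, and the modules $20,32,35,56,64$.
- At least three: the modules $20,32,56$ in width two, and the modules $10=\Lambda^2\mathbf C^5$, $15$, $16$, $27$ in width at least three.

This leaves four groups of cases.

- All widths are one, and the legs are a single $16$, $20$, $27$, $32$ or $56$, or the pair $(8,8)$ or $(10,16)$. Then (7.1) fails even for the full flag variety of $C$.
- The legs are $(16,16)$ or $(27,27)$. By (7.1), $F_C$ is not cominuscule, so it induces a complete flag on a subgroup $\mathrm{SL}_3$. The two dual summands $3\otimes2$ form a cyclic quiver of dimension $(3,2)$, with $Q=0$. This contradicts (T).
- There is a single leg $10$, $15$, $16$ or $27$, of width two and with $j>1$. The space $U_{j-1}$ gives a line in $U_j$. Apply (P1) to a summand $2\otimes2$ of $V$. It excludes $27$, and forces $F_C$ to be a projective space for $10$ and $15$, and the quadric for $16$. Then (7.1) fails, since $17+4<24$, $27+5<35$ and $29+8<45$.
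- There is a single leg $28$ of width two. By (7.1), $F_C$ is not a projective space. So (P3) occurs on $3\otimes3\subset\Lambda^2\mathbf C^8$.

**Step 4: only first spaces $U_1$ are flagged.** A leg $V^{(N)}$, together with its flag, contributes at most $\sum_{i=1}^N(\dim V-i)$ to (7.1). Some leg has $N\ge2$. The entries of the table which pass this test are the following.

- $20^{(2)}$, or $15^{(3)}$, as the only leg. Here $V$ has three weights with no difference a root. These and the flag give (P0).
- $6^{(2)},4,4$. Restricting to $\mathrm{SL}_2\times\mathrm{SL}_2$ gives (P1).
- $6^{(3)},4^{(2)}$. By (7.1), the first leg has shape $(3)$ and is flagged. If its flag is complete, (P2) occurs. Otherwise the second leg has width two, and (P1) occurs.
- $6^{(5)},4$, or $8^{(4)},8$. By (7.1), a three-dimensional subspace of $U_j$ carries a complete flag. Restricting to $\mathrm{Spin}_4$ gives (P2).
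- $10^{(3)},5$, or $10^{(5)}$. The shape is $(3)$ or $(2,3)$ respectively, and (P3) occurs on $2\otimes3\subset10$.
- $16^{(4)}$. The shape is $(2,2)$, and $29<45$ contradicts (7.1).
- $(\Lambda^2)^{(2)},n^{(8-n)}$, where the first leg has width two. If the first leg is flagged, (7.1) forces the second to have width at least two, and (P1) occurs. Otherwise the second leg is flagged, and (7.1) leaves $n=5$ and $n=6$. These give (P2) and (P3) respectively.
- $6,4^{(2)},4^{(2)}$. By (7.1), both standard legs have shape $(2)$ and are flagged.

Only the last case needs a further argument. An indecomposable point consists of a non-zero $\omega\in\Lambda^2\mathbf C^4$ and two flags $L\subset A$ and $B\subset H$ in $\mathbf C^4$, of dimensions $(1,2)$ and $(2,3)$.

If ω has rank two, we have a representation of a quiver of type $E_6$. Its configuration space has dimension $14<\dim\mathrm{SL}_4$, so it is decomposable by Gabriel's theorem.

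Let ω be non-degenerate, and let $a,b$ be the Plücker vectors of the two leg maps. The $K$-invariant $(a\wedge\omega)(b\wedge\omega)$ vanishes on $\mathcal N$, so $A$ or $B$ is Lagrangian. We obtain a point in the product of the full flag variety of $\mathrm{Sp}_4$ with a five-dimensional flag variety of $\mathbf C^4$. Its stabilizer in $\mathrm{Sp}_4$ has positive dimension. By Lemma 2.1 and the computation at the end of section 6.4, the stabilizer contains a non-trivial torus. This contradicts Lemma 5.1(b).

### 7.4 The remaining diagrams

For $G_2^{(1)}$ and $D_4^{(3)}$, (V2) gives $r=1$. Lemma 5.2 applies unless the action is that of $\mathrm{SL}_3$ on cubics, or of $G_2$ on $\mathbf C^7$. The first has finite generic stabilizer, and the second has $d<0$.

For $F_4^{(1)}$ and $E_6^{(2)}$, consider the two nodes of the double bond.

**The short node is labelled 1.** Then $\mathfrak g_1$ is a linear quiver, so $r=1$ and Lemma 5.2(b) applies.

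**Only the long node is labelled 1.** Then $\mathfrak g_1$ is $A\otimes S^2B$ with chains attached. The generic stabilizer is finite if $(\dim A,\dim B)$ is $(3,3)$ or $(2,4)$. In the other cases Lemma 5.2(d) excludes $r=1$. By (V2), $r\ge2$ is possible only for $E_6^{(2)}$ with $m=6$. Of its two labellings, one has a dense $\widetilde K$-orbit and the other has finite generic stabilizer.

**Both nodes are labelled 0.** We use the notation of section 7.3, with $C$ containing the double bond.

| Diagram | $C$ and its legs |
|---|---|
| $F_4^{(1)}$ | $\mathrm{Sp}_4$: $5^{(2)},4$. $\mathrm{Spin}_7$: $7,8$. $\mathrm{Sp}_6$: $14^{(2)}$. $\mathrm{Spin}_9$: $16$. |
| $E_6^{(2)}$ | $\mathrm{Sp}_4$: $5,4^{(2)}$. $\mathrm{Sp}_6$: $14,6$. $\mathrm{Spin}_7$: $8^{(2)}$. $\mathrm{Sp}_8$: $42$. $F_4$: $26$. |

Here $14$ is the primitive part of $\Lambda^3\mathbf C^6$.

If there are two legs, a short root subgroup has a summand $S^2\mathbf C^2$ in one and a doublet in the other. By (P4), $C$ is not flagged. Then $5^{(2)},4$ gives (P5), and $5,4^{(2)}$ violates (7.1).

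The module $42$ has finite generic stabilizer, as does $14^{(2)}$ in width two. The modules $16$ and $26$ violate (7.1), as does $8^{(2)}$ in width one. For $14^{(2)}$ in width one, (7.1) gives $F\ne\mathbf P^5$, and restricting to $\mathrm{GL}_2\times\mathrm{Sp}_2$ gives (P5).

There remains $\mathrm{Spin}_7\times\mathrm{SL}_2$ on $8\otimes2$, with $\dim F\ge9$. If $\mathrm{SL}_2$ is flagged, restricting to the Levi subgroup of type $A_1\times A_1$ gives (P1). Otherwise $F$ is the full flag variety of $\mathrm{Spin}_7$.

An indecomposable point of $F\times\mathcal N$ then gives a Borel orbit of rank three in the Grassmannian $\mathrm{Gr}(2,8)$, consisting of degenerate planes. This Grassmannian is spherical for $\mathrm{Spin}_7$, since its generic stabilizer has Lie algebra $\mathfrak{gl}_3$ [Kr]. The rank of a Borel orbit is at most that of the $\mathrm{Spin}_7$-orbit containing it [Kn]. The non-open orbits of a spherical variety have smaller rank than the open one. So the rank is at most two, a contradiction.

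No critical triple exists. This proves (2)⇒(1), and completes the proof of Theorem 1.1. ∎

## 8 Triples of large rank

*Proof of Corollary 1.3.* We first show that the two families are finite. For a cyclic quiver with one line or hyperplane at the vertex $0$, we have $\frac12\sum(b_{i+1}-b_i)^2\ge b_0-\min b_i$, and so $Q(\mathbf b)\ge1$.

In the second family, a flagged factor of a Levi subtriple is either such a cyclic quiver, or a symmetric one with signs $(-,-)$ and $F$ a projective space at one vertex. The latter has $d<0$ by (6.4). So no Levi subtriple has a bad pair, and the triple is finite.

Conversely, let the triple be finite, with $r\ge4$ and $P\neq K$.

- *Cyclic quivers.* Here $\rho\ge4$. The configurations (H1)–(H3) leave only one line or hyperplane.
- *Symmetric quivers with an end of sign $+$.* If $\ell=1$, then $d>r$. Otherwise (L1) fits. For a flagged orthogonal vertex, start from the other end if the signs are $(+,+)$, and go once around the cycle if they are $(+,-)$, in which case $\rho\ge8$.
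- *Symmetric quivers with signs $(-,-)$.* Here $\rho\ge8$. As in section 6.4, (H1)–(H3) leave only one line or hyperplane.
- *Exceptional diagrams.* By (V2) and $d\le r$, we have $m=2$, and $\mathfrak g_1$ is $20\otimes2$, $32\otimes2$ or $56\otimes2$. For either factor of $K$, a flag gives (P0), which contradicts (T). ∎

**Remark 8.1.** The bound $r\ge4$ is sharp. Take signs $(-,-)$, all $n_i=6$, and the Lagrangian Grassmannian at one symplectic vertex. This triple has rank three. Its symmetric Levi subtriples have $d\le0$ by (6.4), and its cyclic quiver subtriples carry at most one line or hyperplane. So it is finite.

## References

[AH] P. N. Achar and A. Henderson, Orbit closures in the enhanced nilpotent cone, *Adv. Math.* 219 (2008).

[AG] A. Aizenbud and D. Gourevitch, Finite multiplicities beyond spherical spaces, *Int. Math. Res. Not.* (2024).

[BB] G. Bellamy and M. Boos, The (cyclic) enhanced nilpotent cone via quiver representations, arXiv:1609.04525.

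[Bo] M. Boos, Finite parabolic conjugation on varieties of nilpotent matrices, *Algebr. Represent. Theory* 17 (2014).

[BT] A. Borel and J. Tits, Éléments unipotents et sous-groupes paraboliques de groupes réductifs I, *Invent. Math.* 12 (1971).

[CB] W. Crawley-Boevey, Geometry of the moment map for representations of quivers, *Compositio Math.* 126 (2001).

[Du] W. E. Duckworth, Infiniteness of double coset collections in algebraic groups, arXiv:math/0305256.

[GG] W. L. Gan and V. Ginzburg, Almost-commuting variety, D-modules, and Cherednik algebras, *Int. Math. Res. Pap.* (2006).

[Gi] V. Ginzburg, The global nilpotent variety is Lagrangian, *Duke Math. J.* 109 (2001).

[Gu] R. M. Guralnick, A note on pairs of matrices with rank one commutator, *Linear Multilinear Algebra* 8 (1979).

[Jo] C. P. Johnson, Enhanced nilpotent representations of a cyclic quiver, arXiv:1004.3595.

[Ka1] V. G. Kac, Infinite root systems, representations of graphs and invariant theory, *Invent. Math.* 56 (1980).

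[Ka2] V. G. Kac, *Infinite dimensional Lie algebras*, third edition, Cambridge University Press, 1990.

[Kt] S. Kato, An exotic Deligne–Langlands correspondence for symplectic groups, *Duke Math. J.* 148 (2009).

[Kn] F. Knop, On the set of orbits for a Borel subgroup, *Comment. Math. Helv.* 70 (1995).

[Kr] M. Krämer, Sphärische Untergruppen in kompakten zusammenhängenden Liegruppen, *Compositio Math.* 38 (1979).

[La] T. J. Laffey, Simultaneous triangularization of matrices – low rank cases and the nonderogatory case, *Linear Multilinear Algebra* 6 (1978).

[MWZ] P. Magyar, J. Weyman and A. Zelevinsky, Multiple flag varieties of finite type, *Adv. Math.* 141 (1999).

[Tr] R. Travkin, Mirabolic Robinson–Schensted–Knuth correspondence, *Selecta Math.* 14 (2009).

[Vi] È. B. Vinberg, The Weyl group of a graded Lie algebra, *Izv. Akad. Nauk SSSR Ser. Mat.* 40 (1976).
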